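\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\algA}{\mathbf{A}}
\newcommand{\algB}{\mathbf{B}}
\newcommand{\algG}{\mathbf{G}}
\newcommand{\algU}{\mathbf{U}}
\newcommand{\ind}[1]{[\![#1]\!]}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\CSAT}{\mathsf{CSAT}}
\DeclareMathOperator{\CEQV}{\mathsf{CEQV}}
\DeclareMathOperator{\PolSAT}{\mathsf{PolSAT}}
\DeclareMathOperator{\PolEQV}{\mathsf{PolEQV}}

\title[CSAT and CEQV in Fitting length 2]{CSAT and CEQV in Fitting length 2:\\ algorithms without the constant degree hypothesis}
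\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the exponential time hypothesis, the circuit equivalence problem $\CEQV(\algA)$ of a nilpotent Mal'tsev algebra can only be tractable if $\algA$ has Fitting length at most 2. For Fitting length 2 a randomized polynomial time algorithm is known. Its correctness, however, rests on the constant degree hypothesis, which is open already in degree 2.

We prove unconditionally that $\CEQV(\algA)$ is in coRP if, modulo a supernilpotent congruence, $\mathbf 1_A$ is a join of Abelian congruences and one 2-supernilpotent congruence. If only Abelian congruences are needed, we obtain a deterministic algorithm and exponential lower bounds for absorbing circuits. There are analogous results for satisfiability and for groups. For instance, polynomial equivalence is in P for every extension of a finite nilpotent group by a finite group of class 2. The main tool is a zero test for sums of quadratic phases in positive characteristic. We also show that allowing a second 2-supernilpotent congruence would derive an open case of the constant degree hypothesis from the randomized exponential time hypothesis.
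\end{abstract}

\maketitle

\section{Introduction}
Given two expressions over a finite algebra $\algA$, one can ask whether they agree somewhere, or whether they agree everywhere. If the expressions are circuits, these questions are the \emph{circuit satisfaction problem} $\CSAT(\algA)$ and the \emph{circuit equivalence problem} $\CEQV(\algA)$ of Idziak and Krzaczkowski \cite{IK22}. If they are polynomials, we get the older problems $\PolSAT(\algA)$ and $\PolEQV(\algA)$, which have been studied extensively for groups.

For Mal'tsev algebras the complexity is largely governed by commutator theory. Both circuit problems are in P for supernilpotent algebras \cite{AM10, IK22, Kom18}, and hard for non-nilpotent ones \cite{IKK22a}. In between, the relevant invariant is the \emph{Fitting length}, the least number of supernilpotent steps that lead from $\mathbf 0_A$ to $\mathbf 1_A$. Generalizing examples from \cite{IKK20}, Kompatscher \cite{Kom21} showed that, under the exponential time hypothesis (ETH), neither problem is in P for a nilpotent algebra of Fitting length bigger than 2 (see also \cite{IKK22a}). The same holds for $\PolSAT$ and $\PolEQV$ of solvable groups \cite{IKKW20}.

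This leaves Fitting length 2, that is, algebras with a supernilpotent congruence $\sigma$ such that $\algA/\sigma$ is supernilpotent. Here $\CSAT(\algA)$ can be intractable if several primes divide the block size of $\sigma$ \cite{IKK22b}. For $\CEQV(\algA)$, the last section of \cite{Kom21} raises the possibility that it is always tractable. Idziak, Kawa\l{}ek and Krzaczkowski \cite{IKK25}, building on their work with Wei{\ss} on groups \cite{IKKW22}, gave randomized polynomial time algorithms for all these equivalence problems. They need, however, the \emph{constant degree hypothesis} of Barrington, Straubing and Th\'erien. It is usually phrased as a lower bound for circuits with a layer of $\mathrm{AND}_d$ gates, a layer of $\mathrm{MOD}_N$ gates and a $\mathrm{MOD}_p$ output gate. Its algebraic form is the following:

\begin{conjecture}[\cite{BST90}] \label{conj:CDH}
Let $p$ be a prime, let $N$ be coprime to $p$, let $d \geq 1$, and let $\omega$ be a primitive $N$-th root of unity in a finite field $K$ of characteristic $p$. If a sum $\sum_{i=1}^s c_i\, \omega^{P_i(\bar x)}$, with $c_i \in K$ and integer polynomials $P_i$ of degree at most $d$, is non-zero at exactly one point of $\{0,1\}^n$, then $s \geq 2^{\Omega(n)}$.
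\end{conjecture}

The conjecture holds for $d = 1$ \cite{BST90}, and for circuits that are sparse \cite{GT00} or symmetric \cite{KW25}. It is open for every $d \geq 2$ (see \cite{Tom26} for a recent account). Even for its analogue over $\mathbb C$ with $N = d = 2$, the best bound we know of is $\Omega(n^2/\log n)$ \cite{SL26}. Accordingly, the unconditional algorithms for Fitting length 2 that we are aware of correspond to $d=1$. They cover $\CEQV$ of 2-nilpotent algebras \cite{KKK24}, and $\PolEQV$ of semidirect products of a nilpotent and an Abelian group \cite{FH20}.

We are going to remove the hypothesis for a much larger class. It contains all algebras for which $\algA/\sigma$ is 2-supernilpotent, and also algebras for which $\algA/\sigma$ has arbitrarily high degree of supernilpotence.

\begin{definition} \label{def:multiaffine}
A finite Mal'tsev algebra $\algU$ is \emph{almost multiaffine} if $\mathbf 1_U = \alpha_0 \lor \alpha_1 \lor \cdots \lor \alpha_r$ for congruences with
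$$[\alpha_0,\alpha_0,\alpha_0] = \mathbf 0_U \quad \text{and} \quad [\alpha_i,\alpha_i] = \mathbf 0_U \text{ for } i = 1,\ldots,r.$$
It is \emph{multiaffine} if we can take $\alpha_0 = \mathbf 0_U$.
\end{definition}

Nothing is required of the commutators between different $\alpha_i$. Our main result is unconditional:

\begin{theorem} \label{thm:main}
Let $\algA$ be a finite nilpotent Mal'tsev algebra with a supernilpotent congruence $\sigma$ such that $\algA/\sigma$ is almost multiaffine. Then
\begin{enumerate}
\item $\CEQV(\algA)$ is in coRP.
\item If the blocks of $\sigma$ have prime power size, then $\CSAT(\algA)$ is in RP.
\item If $\algA/\sigma$ is multiaffine, then the problems in (1) and (2) are in P, and every non-constant absorbing circuit over $\algA$ with $n$ inputs has size at least $2^{\Omega(n)}$.
\end{enumerate}
\end{theorem}

The last statement proves, for these algebras, the conjecture on absorbing circuits that is assumed in \cite[Conjecture 1]{Kom21}. The same methods apply to groups:

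\begin{theorem} \label{thm:groups}
Let $\algG$ be a finite group with a nilpotent normal subgroup $M$, such that $\algG/M$ is a product of Abelian normal subgroups and one normal subgroup of class at most 2. Then $\PolEQV(\algG)$ is in coRP. If $M$ has prime power order, then $\PolSAT(\algG)$ is in RP. If $\algG/M$ is a product of Abelian normal subgroups, then these problems are in P.
\end{theorem}

The deterministic case includes all $\algG/M$ of class 2, as well as all unitriangular groups (Observation \ref{obs:groups}). Small examples are the groups $S_3 \wr \Z_2$ and $\Z_3^2 \rtimes Q_8$ of order 72. Together with the known lower bounds, we get classifications that assume only the randomized exponential time hypothesis (rETH):

\begin{corollary} \label{cor:main}
Assume rETH.
\begin{enumerate}
\item Let $\algA$ be a finite nilpotent Mal'tsev algebra whose supernilpotent quotients are all 2-supernilpotent. Then $\CEQV(\algA)$ is in coRP if and only if $\algA$ has Fitting length at most 2.
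\item Let $\algG$ be a finite group with Fitting subgroup $F$, such that every Sylow $q$-subgroup of $\algG/F$ has class at most 2 or order at most $q^4$. Then $\PolEQV(\algG)$ is in coRP if and only if $\algG/F$ is nilpotent.
\end{enumerate}
\end{corollary}

Conjecture \ref{conj:CDH} guarantees that two different circuits differ on many inputs, so that sampling finds a witness. In the multiaffine case we prove such a density bound directly, one Abelian congruence at a time. For the congruence $\alpha_0$ we cannot do this, since it gives rise to arbitrary sums of quadratic phases. We use instead an algorithm that is correct even if there is only one witness (Theorem \ref{thm:zerotest}). It isolates a non-zero component of the sum and computes this component by Gauss sums.

We do not prove Conjecture \ref{conj:CDH}, and we do not settle all of Fitting length 2. The next result shows what stands in the way of a second 2-supernilpotent congruence.

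\begin{proposition} \label{prop:sharp}
For every odd prime $p$ there is a nilpotent Mal'tsev algebra $\algB_p$ of size $8p$ with a central congruence $\sigma$, such that the full congruence of $\algB_p/\sigma$ is the join of two 2-supernilpotent congruences, and the following holds. If $\CEQV(\algB_p)$ is in coRP, then rETH implies Conjecture \ref{conj:CDH} for $p$ and $N = d = 2$.
\end{proposition}

Section \ref{sect:background} collects the algebraic background. Section \ref{sect:phases} contains the zero test for quadratic phases and can be read on its own. In Section \ref{sect:blocks} we apply it to equations over almost multiaffine algebras, and in Section \ref{sect:wreath} we reduce equations over $\algA$ to this setting. The results above are proved in Section \ref{sect:proof}, and Section \ref{sect:open} lists some open problems.

\section{Background} \label{sect:background}
We follow the notation of \cite{Kom21}, and refer to \cite{FM87, AM10} for commutator theory. All algebras have finite universe and finite signature. A \emph{Mal'tsev algebra} has a term $m$ with $m(y,x,x) \approx m(x,x,y) \approx y$. Circuits and polynomials may contain constants, and groups have the signature $(\cdot,{}^{-1},1)$. An operation $C$ is \emph{absorbing} if there is a tuple $\bar a$ such that $C(\bar x) = C(\bar a)$ whenever $x_i = a_i$ for some $i$. We write $\ind{\Phi}$ for the element $1$ of a field if the statement $\Phi$ is true, and for $0$ otherwise.

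The hypothesis rETH says that, for some $c>0$, no randomized algorithm with bounded error solves 3-SAT on $n$ variables in time $O(2^{cn})$. By the sparsification lemma \cite{IPZ01}, we may let $n$ be the number of variables plus the number of clauses.

\subsection{Commutator theory}
Let $\alpha$ be a congruence and $k \geq 2$. Take a polynomial $f(\bar y_1,\ldots,\bar y_k)$ and pairs of tuples $(\bar a_i,\bar b_i) \in \alpha$. For $I \subseteq \{1,\ldots,k\}$, let $f_I$ be the value of $f$ at $\bar y_i = \bar b_i$ for $i \in I$, and $\bar y_i = \bar a_i$ for $i \notin I$. We call the family $(f_I)$ an \emph{$\alpha$-cube} of dimension $k$. The commutator $[\alpha,\ldots,\alpha]$ with $k$ entries is the least congruence $\delta$ with the following property: if such a cube satisfies $(f_I,f_{I \cup \{k\}}) \in \delta$ for all proper subsets $I$ of $\{1,\ldots,k-1\}$, then it also does for $I = \{1,\ldots,k-1\}$.

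The congruence $\alpha$ is \emph{Abelian} if $[\alpha,\alpha]$ is trivial, \emph{2-supernilpotent} if $[\alpha,\alpha,\alpha]$ is trivial, and \emph{supernilpotent} if some $[\alpha,\ldots,\alpha]$ is trivial. In a group, this means that the corresponding normal subgroup is Abelian, of class at most 2, or nilpotent, respectively. We use the following facts about finite Mal'tsev algebras.

\begin{itemize}
\item[(F1)] Let $\alpha$ be Abelian and let $o$ lie in the $\alpha$-block $B$. Then $x + y = m(x,o,y)$ makes $B$ an Abelian group, in which $m(x,y,z) = x-y+z$. Every polynomial restricts to an affine map from a product of $\alpha$-blocks to an $\alpha$-block \cite[Chapter 5]{FM87}.
\item[(F2)] We have $[\alpha,[\alpha,\alpha]] \leq [\alpha,\alpha,\alpha]$. The image of an Abelian (or 2-supernilpotent) congruence in a quotient has the same property. Joins of supernilpotent congruences are supernilpotent. (See \cite{AM10} and \cite[Section 2]{Kom21}.)
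\item[(F3)] A supernilpotent algebra is a direct product of nilpotent algebras of prime power size \cite{Kea99, AM10}.
\item[(F4)] If $\sigma$ is supernilpotent, then there are congruences $\beta_1,\ldots,\beta_k \leq \sigma$ with trivial meet, and primes $p_i$, such that the size of every block of $\sigma/\beta_i$ is a power of $p_i$ \cite{MS21}.
\end{itemize}

\begin{lemma} \label{lemma:cube}
In a Mal'tsev algebra, let $\delta = [\alpha,\ldots,\alpha]$ with $k$ entries, and let $\zeta \geq \delta$ be such that $\zeta/\delta$ is Abelian. If an $\alpha$-cube $(f_I)$ of dimension $k$ lies in one $\zeta$-block, then $\sum_I (-1)^{|I|} f_I/\delta = 0$ in the corresponding block of $\zeta/\delta$.
\end{lemma}

\begin{proof}
Let $o = f_\emptyset$ and $f^{(0)} = f$, and define
$$f^{(i)}(\bar y_1,\ldots,\bar y_k) = m\big(f^{(i-1)}(\bar y_1,\ldots,\bar y_k),\ f^{(i-1)}(\bar y_1,\ldots,\bar a_i,\ldots,\bar y_k),\ o\big).$$
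By induction, $f^{(i)}$ takes the value $o$ whenever $\bar y_j = \bar a_j$ for some $j \leq i$. So $f^{(k)}_I = o$ for all $I \neq \{1,\ldots,k\}$, and by the definition of $\delta$ the remaining value is $\delta$-related to $o$. By (F1), this value is $o + \sum_I (-1)^{k-|I|} f_I$ modulo $\delta$.
\end{proof}

\subsection{Nilpotent Mal'tsev algebras}
In a nilpotent Mal'tsev algebra $\algA$, the operation $x + y = m(x,o,y)$ is a loop multiplication with neutral element $o$, for every $o \in A$. All blocks of a given congruence have the same size \cite[Chapter 7]{FM87}.

Let $\mathbf 0_A = \theta_0 \prec \theta_1 \prec \cdots \prec \theta_h = \sigma$ be a maximal chain of congruences below $\sigma$, and let $\algU = \algA/\sigma$. Then $\algA$ has an \emph{elementary wreath product representation} (see \cite[Proposition 7.1]{FM87} and \cite[Section 2.3]{Kom21}). This means that we can identify $A$ with $L_1 \times \cdots \times L_h \times U$, where the $L_i$ are elementary Abelian groups and $\theta_i$ is the kernel of the map that forgets the first $i$ components. Moreover, writing $a^{(i)}$ for the $L_i$-component of $a$, every polynomial $f$ satisfies
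\begin{equation} \label{eq:wreath}
f(a_1,\ldots,a_k)^{(i)} = \sum_{j=1}^k M_{j}\, a_j^{(i)} + \hat f_i(a_1/\theta_i,\ldots,a_k/\theta_i)
\end{equation}
for some function $\hat f_i$ and endomorphisms $M_j$ of $L_i$, which depend only on $f$ and $i$.

\begin{lemma} \label{lemma:loop}
Let $\algU$ be a nilpotent Mal'tsev algebra, $o \in U$, and $x + y = m(x,o,y)$.
\begin{enumerate}
\item For every $b \in U$, the map $\tau_b(x) = x + b$ satisfies $\tau_b^{|U|} = \mathrm{id}$.
\item If $\mathbf 1_U = \alpha_0 \lor \cdots \lor \alpha_r$, then every element of $U$ has the form $(\cdots(y_0 + y_1) + \cdots) + y_r$ with $y_i \in [o]_{\alpha_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{eq:wreath} to $m$ and a maximal chain below $\mathbf 1_U$. The identity $m(x,y,y) \approx x$ forces $M_1 = \mathrm{id}$. So every power of $\tau_b$ adds to $x^{(i)}$ an element that depends only on $x/\theta_i$. If $\tau_b^k$ is the identity modulo $\theta_i$, then $\tau_b^{k|L_i|}$ is therefore the identity modulo $\theta_{i-1}$. Now (1) follows by induction.

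For (2), let $(o,a) \in \beta \lor \alpha$. Congruences permute, so there is a $b$ with $(o,b) \in \beta$ and $(b,a) \in \alpha$. Solve $b + y = a$. Modulo $\alpha$ we have $b + y = b + o$, and cancellation in the quotient loop gives $y \in [o]_\alpha$. Again we conclude by induction.
\end{proof}

\subsection{Multiaffine algebras}
By (F2), almost multiaffine algebras are supernilpotent, and both classes in Definition \ref{def:multiaffine} are closed under quotients. Among groups we have the following examples.

\begin{observation} \label{obs:groups}
A group of class 2 with center $Z$ is the product of its Abelian normal subgroups $\langle g \rangle Z$, so it is multiaffine. The upper unitriangular $n \times n$ matrices over a finite field also form a multiaffine group. Indeed, those whose non-zero off-diagonal entries lie in rows $\leq k$ and columns $> k$ form an Abelian normal subgroup, and these subgroups generate the group.

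A group $Q$ of order $q^4$ has class at most 3, and it has an Abelian normal subgroup $B$ of index $q$. For $g \notin B$, the normal subgroup $\langle g \rangle [Q,Q]$ has class at most 2, and its product with $B$ is $Q$. So $Q$ is almost multiaffine. Direct products of almost multiaffine groups are clearly almost multiaffine.
\end{observation}

\section{A result about quadratic phases} \label{sect:phases}
Fix a prime $p$ and an integer $N \geq 2$ that is coprime to $p$. Let $K$ be a finite field of characteristic $p$ that contains the group $\mu$ of all $N^2$-th roots of unity, and let $\omega \in \mu$ have order $N$. Let $E = \Z_N^n$. Subgroups are always given by generators. We freely use that linear algebra over $\Z_N$ and $\Z_{N^2}$ can be done in polynomial time.

\begin{definition}
A function $\psi \colon E \to K$ is a \emph{quadratic phase} if its support is a coset $x_0 + H$ of a subgroup, its non-zero values lie in $\mu$, and
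$$\prod_{I \subseteq \{1,2,3\}} \psi\Big(x + \sum_{i \in I} h_i\Big)^{(-1)^{|I|}} = 1 \quad \text{for all } x \in x_0 + H \text{ and } h_1,h_2,h_3 \in H.$$
As an input, $\psi$ is given by $x_0$, $H$, and an oracle for its values.
\end{definition}

The condition says that
$$\beta(h,h') = \frac{\psi(x+h+h')\,\psi(x)}{\psi(x+h)\,\psi(x+h')}$$
does not depend on $x \in x_0 + H$. It follows that $\beta$ is symmetric, and a character of $H$ in each argument. Products of quadratic phases, and their compositions with affine maps, are quadratic phases or zero.

\begin{theorem} \label{thm:zerotest}
There is a randomized polynomial time algorithm that takes quadratic phases $\psi_1,\ldots,\psi_s$ on $E$ and $c_1,\ldots,c_s \in K$, and behaves as follows. If $F = \sum_{i=1}^s c_i \psi_i$ is the zero function, it rejects. Otherwise it accepts with probability at least $1/2$.
\end{theorem}

Over $\mathbb C$ one would simply compute $\sum_x |F(x)|^2$. In characteristic $p$ there is no such positivity. For prime $N$ we can instead isolate a point of the support of $F$ by a random affine subspace, as Valiant and Vazirani do \cite{VV86}, and sum $F$ over this subspace. This fails already for $N = 4$: if the support is a coset of $2E$, then only singleton cosets meet it in exactly one point. Lemma \ref{lemma:exponent} overcomes this by using the symmetries of the given $\psi_i$.

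\subsection{Gauss sums}
Quadratic Gauss sums are known to be computable in polynomial time (see \cite{CCLL10}). We include the short proof for our setting.

\begin{lemma} \label{lemma:gauss}
For a quadratic phase $\psi$, the sum $\sum_{x \in E} \psi(x)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Compose $\psi$ with an affine surjection from some $\Z_N^k$ onto its support. This multiplies the sum by a known unit of $K$. So, after scaling, we can assume that $\psi$ has full support and $\psi(0) = 1$. Then $\psi(h+h') = \psi(h)\psi(h')\beta(h,h')$. Hence the sum factorizes over any direct decomposition whose summands are orthogonal with respect to $\beta$. The primary components give such a decomposition.

Consider a component $\Z_{q^b}^k$ with basis $h_1,\ldots,h_k$, and let $q^a$ be the largest order of a value $\beta(h_i,h_j)$. If $a = 0$, the sum factorizes completely. Otherwise, writing these values as powers of a primitive $q^a$-th root of unity gives a symmetric matrix over $\Z_{q^a}$ that contains a unit. This matrix has an invertible principal submatrix of size 1 or 2: take a diagonal unit, or, if there is none, the $2 \times 2$ submatrix containing an off-diagonal unit. Subtracting multiples of the one or two selected basis vectors makes all other basis vectors orthogonal to them. This splits off a summand with at most $N^2$ elements, which we sum directly. Then we continue with the rest.
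\end{proof}

\subsection{Stabilizer groups}
We need the stabilizer formalism of quantum information theory \cite{Got97, BV14}, but over the field $K$. Let $V = E \times E$ carry the non-degenerate alternating form $\langle (a,b),(a',b') \rangle = b' \cdot a - b \cdot a' \in \Z_N$. Subgroups $I,J \leq V$ satisfy $|I||I^\perp| = |V|$, $I^{\perp\perp} = I$ and $(I \cap J)^\perp = I^\perp + J^\perp$. We call $I$ \emph{isotropic} if $I \leq I^\perp$, and \emph{Lagrangian} if $I = I^\perp$.

Define operators on $K^E$ by $(W_{(a,b)} f)(x) = \omega^{b \cdot x} f(x+a)$. For $v = (a,b)$ and $v' = (a',b')$ they satisfy
\begin{equation} \label{eq:weyl}
W_v W_{v'} = \omega^{b' \cdot a}\, W_{v+v'} = \omega^{\langle v,v' \rangle}\, W_{v'} W_v.
\end{equation}
So $\mathcal H = \{ zW_v \colon z \in \mu, v \in V\}$ is a group, and its exponent divides $N^2$. We denote the homomorphism $zW_v \mapsto v$ by a bar.

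A \emph{stabilizer group} is a subgroup $S \leq \mathcal H$ that contains no scalar except $1$. Such an $S$ is Abelian and isomorphic to the isotropic group $\bar S$. We call $S$ \emph{maximal} if $\bar S$ is Lagrangian. The operator $\Pi_S = |S|^{-1} \sum_{g \in S} g$ projects onto the space $\Fix(S)$ of functions fixed by $S$. If $I \geq \bar S$ is isotropic, an \emph{extension of $S$ to $I$} is a stabilizer group $S' \geq S$ with $\bar S' = I$.

\begin{lemma} \label{lemma:stab}
Let $S$ be a stabilizer group and let $\psi$ be a quadratic phase.
\begin{enumerate}
\item Let $I \geq \bar S$ be isotropic. Then $S$ has extensions to $I$, and $\Fix(S)$ is the direct sum of their fixed spaces, with $\Pi_S = \sum_{S'} \Pi_{S'}$. Conjugation by the operators $W_v$ induces a simply transitive action of $\bar S^\perp/I^\perp$ on these extensions.
\item $\dim \Fix(S) = |E|/|S|$. In particular, $S$ is maximal if and only if $\Fix(S)$ is a line.
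\item The group $T$ of all elements of $\mathcal H$ that fix $\psi$ is a maximal stabilizer group.
\item Let $T_S$ be generated by $S$ and $\{ g \in T \colon \bar g \in \bar S^\perp\}$. Then $\bar T_S$ is Lagrangian and $T_S$ fixes $\Pi_S \psi$. If $\Pi_S \psi \neq 0$, then $T_S$ is a stabilizer group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The preimage $\tilde I$ of $I$ in $\mathcal H$ is Abelian, of exponent dividing $N^2$. The extensions are exactly the kernels of the characters $\lambda \colon \tilde I \to \mu$ that are the identity on scalars and trivial on $S$. Such characters exist, because characters of the subgroup $\mu \times S$ extend to $\tilde I$. As $p \nmid N$, the space $\Fix(S)$ is the direct sum of the joint eigenspaces of $\tilde I$, and the eigenspace of $\lambda$ is $\Fix(\ker \lambda)$. Two such $\lambda$ differ by a character of $I/\bar S$. Every character of $I/\bar S$ has the form $\omega^{\langle v,\cdot \rangle}$ for a $v \in \bar S^\perp$ that is unique modulo $I^\perp$. The last claim thus follows from \eqref{eq:weyl}.

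(2) By (1), the $|S|$ extensions of the trivial group to $\bar S$ are conjugate. So their fixed spaces have equal dimension, and their direct sum is $K^E$.

(3) Let $x_0 + H$ be the support of $\psi$. For each $a \in H$ there are $|E|/|H|$ vectors $b$ such that $\omega^{b \cdot h} \beta(a,h) = 1$ for all $h \in H$. For each of them, $W_{(a,b)} \psi = z \psi$ with $z = \omega^{b \cdot x_0} \psi(x_0+a)/\psi(x_0) \in \mu$. Hence $|T| \geq |E|$. Since $\psi \neq 0$, the group $T$ contains no scalar except $1$. So $\bar T$ is isotropic of size at least $|E|$, and thus Lagrangian.

(4) The generators of $T_S$ commute with $\Pi_S$ and fix $\Pi_S \psi$. If this function is non-zero, $T_S$ can contain no scalar except 1. Finally $\bar T_S = \bar S + (\bar T \cap \bar S^\perp)$. Its orthogonal complement is $\bar S^\perp \cap (\bar T + \bar S)$, which equals $\bar T_S$ by the modular law.
\end{proof}

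Computing an extension, computing $T$ and $T_S$, and testing whether $T_S$ is a stabilizer group all amount to solving linear systems.

\begin{lemma} \label{lemma:evaluate}
Given $F$ as in Theorem \ref{thm:zerotest} and a maximal stabilizer group $S$, we can decide in polynomial time whether $\Pi_S F = 0$.
\end{lemma}

\begin{proof}
Let $w$ span $\Fix(S)$. The subgroup $S_0 = \{g \in S \colon \bar g \in \{0\} \times E\}$ consists of multiplication operators. Find a point $x \in E$ at which all of them multiply by 1. This is a linear system, and it is solvable, since every point of the support of $w$ is a solution. The indicator function $\delta_x$ satisfies $(\Pi_S \delta_x)(x) = |S_0|/|S| \neq 0$, so $w(x) \neq 0$. Therefore $\Pi_S F = 0$ if and only if $(\Pi_S F)(x) = 0$.

Let $g_1,\ldots,g_k$ generate $S$. For $t \in \Z_N^k$, write $g_1^{t_1} \cdots g_k^{t_k} = z(t) W_{(a(t),b(t))}$. The maps $a$ and $b$ are linear, and $z(t+t') = z(t)z(t')\omega^{b(t') \cdot a(t)}$ by \eqref{eq:weyl}. So $z$ is a quadratic phase, and
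$$N^k\, (\Pi_S F)(x) = \sum_{i=1}^s c_i \sum_{t \in \Z_N^k} z(t)\, \omega^{b(t) \cdot x}\, \psi_i(x + a(t))$$
can be computed by Lemma \ref{lemma:gauss}.
\end{proof}

\subsection{Main lemmas}
For $F \neq 0$, it remains to find a maximal $S$ with $\Pi_S F \neq 0$. We first enlarge $S$ until $\bar S^\perp/\bar S$ has squarefree exponent. The point is that, at each step, one of only $s$ candidates works. Let $T_i$ be the maximal stabilizer group that fixes $\psi_i$.

\begin{lemma} \label{lemma:exponent}
Let $S$ be a stabilizer group, let $e$ be the exponent of $\bar S^\perp/\bar S$, and let $q$ be a prime with $q^2 \mid e$. Put $C = (e/q)\bar S^\perp + \bar S$. For every $i$ such that $(T_i)_S$ is a stabilizer group, let
$$S_i = \{ g \in (T_i)_S \colon \bar g \in C \}.$$
Then
\begin{enumerate}
\item the exponent of $\bar S_i^\perp/\bar S_i$ divides $e/q$ for each of these $i$,
\item if $\Pi_S F \neq 0$, then $\Pi_{S_i} F \neq 0$ for at least one of them.
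\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L$ be the image of $(T_i)_S$ in $V$. It is Lagrangian and $\bar S \leq L \leq \bar S^\perp$. We have $\bar S_i = L \cap C$, and so $\bar S_i^\perp = L + C^\perp$. Clearly $(e/q)L \leq L \cap C$. If $v \in C^\perp$, then $\langle (e/q)v, v' \rangle = \langle v, (e/q)v' \rangle = 0$ for all $v' \in \bar S^\perp$. Hence $(e/q)v \in \bar S \leq L \cap C$.

(2) The group $C$ is isotropic, because $(e/q)^2$ is a multiple of $e$. By Lemma \ref{lemma:stab}(1), some extension $S'$ of $S$ to $C$ satisfies $\Pi_{S'} F \neq 0$. Pick $i$ with $\Pi_{S'} \psi_i \neq 0$. Then $\Pi_S \psi_i \neq 0$, so $S_i$ is defined.

Every $g \in S_i$ commutes with $S'$ and fixes $\Pi_S \psi_i$. It therefore fixes the non-zero function $\Pi_{S'}\Pi_S \psi_i = \Pi_{S'} \psi_i$. Since $\bar g \in C$, the operator $g$ is a scalar multiple of an element of $S'$, which fixes this function too. So the scalar is 1. We conclude that $S_i \leq S'$, and thus $\Pi_{S'} \Pi_{S_i} F = \Pi_{S'} F \neq 0$.
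\end{proof}

\begin{lemma} \label{lemma:isolate}
Let $S$ be a stabilizer group such that $\bar S^\perp/\bar S$ has squarefree exponent. There is a randomized polynomial time procedure that either fails or returns a maximal stabilizer group $S^*$. If $\Pi_S F \neq 0$, then with probability at least $\prod_{q \mid N} (4q(n+1))^{-1}$ it returns an $S^*$ with $\Pi_{S^*} F \neq 0$. Here $q$ ranges over primes.
\end{lemma}

\begin{proof}
The group $\bar S^\perp/\bar S$ is an orthogonal sum of symplectic spaces over the fields $\F_q$, each of dimension at most $2n$. From symplectic bases we get Lagrangian subgroups $X,Z \leq V$ with $X \cap Z = \bar S$ and $X + Z = \bar S^\perp$. Choose extensions $S_X$ and $S_Z$ of $S$ to $X$ and $Z$, and let $f$ span $\Fix(S_Z)$. The group $D = S_X/S \cong X/\bar S \cong \bar S^\perp/Z$ acts on $\Fix(S)$. By Lemma \ref{lemma:stab}(1), the functions $df$ with $d \in D$ form a basis of $\Fix(S)$. Write $\Pi_S F = \sum_{d \in D} \lambda_d\, df$. (These coefficients are only used in the analysis.)

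Let $d_0 D_0$ be a coset of a subgroup of $D$. Let $X_0 \leq X$ be the preimage of $D_0$, and let $Z_0 = Z \cap X_0^\perp$. Consider the commuting groups
$$S^{(1)} = \{ d_0\, g\, d_0^{-1} \colon g \in S_Z,\ \bar g \in Z_0 \} \quad \text{and} \quad S^{(2)} = \{ g \in S_X \colon \bar g \in X_0\},$$
both of which contain $S$, and let $S^* = S^{(1)}S^{(2)}$. We have $Z_0^\perp \cap X = (Z + X_0) \cap X = X_0$. So $\Pi_{S^{(1)}}$ fixes the basis vectors $df$ with $d \in d_0D_0$, and annihilates all others. The operator $\Pi_{S^{(2)}}$ averages over $D_0$. Hence the functions fixed by $S^*$ form the line spanned by $\sum_{d \in d_0D_0} df$. It follows that $S^*$ is a maximal stabilizer group, and that
$$\Pi_{S^*} F \neq 0 \quad \text{if and only if} \quad \sum_{d \in d_0D_0} \lambda_d \neq 0.$$

So it is enough to pick a coset that contains exactly one point of the non-empty set $Y = \{ d \colon \lambda_d \neq 0\}$. We follow \cite{VV86}. Assume first that $D \cong \F_q^k$, where $k \leq n$. Pick $j \in \{1,\ldots,k+1\}$ at random and take the zero set of a random affine map $\F_q^k \to \F_q^j$; fail if it is empty. One value of $j$ satisfies $2|Y| \leq q^j < 2q|Y|$. For this $j$, by pairwise independence, exactly one point of $Y$ is a zero with probability at least $|Y|q^{-j}(1 - |Y|q^{-j}) \geq 1/(4q)$.

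In general, make this choice independently in each primary component of $D$. Apply the estimate to the projection of $Y$ to the first component, then to the projection of the selected fiber to the second component, and so on.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zerotest}]
Start with the trivial group $S$. As long as the exponent of $\bar S^\perp/\bar S$ is not squarefree, pick $i \in \{1,\ldots,s\}$ at random and replace $S$ by the group $S_i$ of Lemma \ref{lemma:exponent}; reject if it is not defined. This takes at most $\log_2 N$ rounds. Then run the procedure of Lemma \ref{lemma:isolate}. Accept if it returns an $S^*$ with $\Pi_{S^*} F \neq 0$, which we can check by Lemma \ref{lemma:evaluate}.

If $F = 0$, we never accept. Otherwise we accept with probability at least
$$s^{-\log_2 N} \prod_{q \mid N} (4q(n+1))^{-1}.$$
Since $N$ is fixed, polynomially many repetitions raise this to $1/2$.
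\end{proof}

\section{Equations on congruence blocks} \label{sect:blocks}
In this section $\algU$ is a nilpotent Mal'tsev algebra, $p$ is a prime that does not divide $N = |U|$, and $K$ is as in Section \ref{sect:phases}. We fix $o \in U$. The case $N = 1$ is trivial throughout, so we assume $N \geq 2$.

\begin{definition}
A \emph{sum of width $\kappa$} over $\algU$ is an expression $F(\bar x) = \sum_{j=1}^s c_j \ind{\Phi_j(\bar x)}$, where $c_j \in \F_p$, and each $\Phi_j$ is a system of at most $\kappa$ equations $g(\bar x) = u$, with $g$ a circuit over $\algU$ and $u \in U$. It defines a function $U^n \to \F_p$.
\end{definition}

Our goal is the following statement.

\begin{proposition} \label{prop:sums}
Let $\kappa$ be fixed.
\begin{enumerate}
\item If $\algU$ is almost multiaffine, then deciding whether a sum of width $\kappa$ is non-zero somewhere is in RP.
\item If $\algU$ is multiaffine, then this problem is in P. Moreover, there are a constant $r$ and a probability distribution $\nu$ with support $U$, such that every non-zero sum with $s$ terms is non-zero with probability at least $(sN^\kappa)^{-r}$ under $\nu^n$.
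\end{enumerate}
\end{proposition}

\subsection{Abelian congruences}
On the block of an Abelian congruence, a sum becomes a short linear combination of characters. The next lemma collects standard facts about such combinations. Its first part is the uncertainty principle behind the case $d = 1$ of Conjecture \ref{conj:CDH} (compare \cite{BST90, GT00}).

\begin{lemma} \label{lemma:characters}
Let $B$ be a fixed Abelian group whose order divides $N$. Let $f \colon B^n \to K$ be a non-zero linear combination of at most $t$ characters. Then
\begin{enumerate}
\item $f$ is non-zero on at least a fraction $1/t$ of $B^n$,
\item $f$ is non-zero at some point of a set $H(B,n,t) \subseteq B^n$, which does not depend on $f$ and can be listed in time polynomial in $n$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The translates of $f$ span a space of dimension at most $t$. Choose a basis consisting of translates. At every point some translate is non-zero, and hence so is some basis element. Thus $t$ translates of the support of $f$ cover $B^n$.

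(2) Let $k$ be minimal with $2^k > nt$. For each prime $q$ dividing $|B|$, identify $\F_{q^k}$ with $\F_q^k$. For a tuple $\xi = (\xi_q) \in \prod_q \F_{q^k}$, let $M_\xi$ be an integer $n \times k$ matrix whose $i$-th row is congruent to $\xi_q^{i-1}$ modulo each $q$. Let $H(B,n,t)$ be the union of the images of the maps $M_\xi \colon B^k \to B^n$. It has at most $|B|^{2k}$ elements, and can be listed in polynomial time.

Let $\chi$ be a character that occurs in $f$, and let $\chi'$ be another one. Write $\chi'/\chi = (\eta_1,\ldots,\eta_n)$ with characters $\eta_i$ of $B$. Some power of this tuple has prime order $q$, so its entries lie in a vector space over $\F_q$. A suitable linear form maps them to the entries of a non-zero vector $v \in \F_q^n$. If $\chi' \circ M_\xi = \chi \circ M_\xi$, then $\sum_i v_i \xi_q^{i-1} = 0$, which holds for fewer than $n$ values of $\xi_q$. As $q^k > nt$, there is a $\xi$ for which $\chi \circ M_\xi$ differs from all the other $\chi' \circ M_\xi$. Distinct characters are linearly independent, so $f \circ M_\xi \neq 0$.
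\end{proof}

\subsection{2-supernilpotent congruences}
Let $\alpha$ be 2-supernilpotent and $B = [o]_\alpha = \{b_1,\ldots,b_w\}$. The loop $B$ need not be an Abelian group, so we parametrize it by one. With $\tau_b$ as in Lemma \ref{lemma:loop}, the map
$$\Z_N^w \to B, \qquad (e_1,\ldots,e_w) \mapsto \tau_{b_w}^{e_w} \circ \cdots \circ \tau_{b_1}^{e_1}(o)$$
is well-defined. It is surjective, since it sends the $j$-th unit vector to $b_j$. Applying it in each coordinate gives a surjection $\pi \colon \Z_N^{wn} \to B^n$.

\begin{lemma} \label{lemma:quadratic}
Given an $n$-ary circuit $g$ over $\algU$ and $u \in U$, we can in polynomial time write the function $e \mapsto \ind{g(\pi(e)) = u}$ as a linear combination of at most $N$ quadratic phases on $\Z_N^{wn}$, each of which can be evaluated in polynomial time.
\end{lemma}

\begin{proof}
Let $\gamma = g \circ \pi$. We first claim that, for all $e,h_1,\ldots,h_k \in \Z_N^{wn}$, the values $\gamma(e + \sum_{i \in I} h_i)$ form an $\alpha$-cube. Represent all entries by non-negative integers, and take $w$-tuples of variables $\bar y_1,\ldots,\bar y_k$. In the expression for $\gamma(e)$, replace the factor $\tau_{b_j}^{e_l}$ that belongs to coordinate $l$ by
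$$\tau_{b_j}^{e_l} \circ \tau_{y_{1,j}}^{h_{1,l}} \circ \cdots \circ \tau_{y_{k,j}}^{h_{k,l}}.$$
The result is a polynomial in $\bar y_1,\ldots,\bar y_k$. Since $\tau_o$ is the identity, the pairs of tuples $(o,\ldots,o)$ and $(b_1,\ldots,b_w)$ produce the required cube.

Let $\zeta = [\alpha,\alpha]$. Then $\alpha/\zeta$ is Abelian. By (F2) so is $\zeta$, as $[\zeta,\zeta] \leq [\alpha,[\alpha,\alpha]] = \mathbf 0_U$. All values of $\gamma$ lie in one $\alpha$-block. By Lemma \ref{lemma:cube} with $k = 2$, the map $\gamma/\zeta$ has vanishing second differences, so it is affine. Hence $Y = \{ e \colon \gamma(e) \in [u]_\zeta\}$ is empty or a coset, and it can be computed from the values of $\gamma$ at $0$ and at the unit vectors.

If $Y$ is empty, we are done. Otherwise regard $[u]_\zeta$ as an Abelian group with neutral element $u$; its order divides $N$. By Lemma \ref{lemma:cube} with $k=3$, the map $\gamma \colon Y \to [u]_\zeta$ has vanishing third differences. So, for each character $\chi$ of $[u]_\zeta$, the function $\psi_\chi$ that equals $\chi \circ \gamma$ on $Y$, and $0$ elsewhere, is a quadratic phase. Finally, $\ind{\gamma(e) = u} = |[u]_\zeta|^{-1} \sum_\chi \psi_\chi(e)$.
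\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sums}]
Let $\alpha_0,\ldots,\alpha_r$ be as in Definition \ref{def:multiaffine}, and let $B_j = [o]_{\alpha_j}$. In the given sum $F$, substitute $(\cdots(y_{0,i} + y_{1,i}) + \cdots) + y_{r,i}$ for each variable $x_i$. We obtain a sum $F'(\bar y_0,\ldots,\bar y_r)$ of the same width. By Lemma \ref{lemma:loop}(2), $F$ is non-zero if and only if $F'$ is non-zero on $B_0^n \times \cdots \times B_r^n$.

Let $j \geq 1$, and fix all tuples except $\bar y_j \in B_j^n$. By (F1), the solution set of each system is then empty, or a coset of a subgroup of index at most $N^\kappa$. The indicator function of such a coset is a linear combination of at most $N^\kappa$ characters. So, as a function of $\bar y_j$, the sum $F'$ is a linear combination of at most $t = sN^\kappa$ characters.

Suppose that $F'$ is non-zero at some point. By Lemma \ref{lemma:characters}(2), we can move $\bar y_1,\ldots,\bar y_r$, one after the other, into the sets $H(B_j,n,t)$ while keeping $F'$ non-zero. The product of these $r$ sets has polynomial size. For each of its elements, it remains to test whether $F'$ is non-zero as a function of $\bar y_0 \in B_0^n$. By Lemma \ref{lemma:quadratic}, the composition of this function with $\pi$ is a linear combination of at most $t$ quadratic phases. Thus Theorem \ref{thm:zerotest} gives (1).

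If $\algU$ is multiaffine, we can take $B_0 = \{o\}$, and the last test is a single evaluation. Let $\nu$ be the distribution of $(\cdots(o + y_1) + \cdots) + y_r$ for independent uniform $y_j \in B_j$. Starting at a point where $F'$ is non-zero, replace $\bar y_1,\ldots,\bar y_r$ successively by random tuples. By Lemma \ref{lemma:characters}(1), each step keeps $F'$ non-zero with probability at least $1/t$. This proves (2).
\end{proof}

\section{Wreath product representations} \label{sect:wreath}
We next eliminate a congruence whose blocks have prime power size. The expansions used here are of the same kind as the translations into modular circuits in \cite{BST90, IKKW22, IKK25}. We leave the equations over the quotient unexpanded, so that its commutator structure remains available.

Let $\algA$ be either a nilpotent Mal'tsev algebra or a group. By an \emph{expression} we mean a circuit in the first case, and a polynomial in the second. Let $\sigma$ be a congruence whose block size is a power of $p$, and let $\algU = \algA/\sigma$. We identify $A$ with $L \times U$, such that $\sigma$ is the kernel of the second projection. In the first case we take $L = L_1 \times \cdots \times L_h$ from an elementary wreath product representation. In the second case any identification will do.

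\begin{proposition} \label{prop:reduction}
There is a constant $\kappa$ with the following property. Let $C_1,C_2$ be $n$-ary expressions, and let $\Phi(\bar l,\bar u)$ be one of the two statements $C_1(\bar l,\bar u) = C_2(\bar l,\bar u)$ and $C_1(\bar l,\bar u) \neq C_2(\bar l,\bar u)$.
\begin{enumerate}
\item Given $\bar l \in L^n$, we can in polynomial time write $\bar u \mapsto \ind{\Phi(\bar l,\bar u)} \in \F_p$ as a sum of width $\kappa$ over $\algU$.
\item Let $\bar l^0 \in L^n$. If $\Phi$ has a solution, then it has one in which $\bar l$ differs from $\bar l^0$ in at most $\kappa$ positions.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case, let $\Gamma$ be the set of all gates of $C_1$ and $C_2$. In the second case, write $C_1C_2^{-1}$ as a word $y_1 \cdots y_\ell$ in constants, variables and their inverses, and let $\Gamma$ be the set of all subwords $y_i y_{i+1} \cdots y_j$. In both cases we add the variables to $\Gamma$. An \emph{atom} is one of the functions
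$$\ind{l_i = l} \quad (i \leq n,\ l \in L), \qquad \ind{g^{\algU}(\bar u) = u} \quad (g \in \Gamma,\ u \in U).$$
A function $A^n \to \F_p$ has \emph{degree at most $k$} if it is a linear combination of products of at most $k$ atoms. For bounded $k$ there are only polynomially many such products, so sums and products of bounded degree can be expanded in polynomial time.

We claim that $\ind{\Phi}$ has degree at most some constant $\kappa$, and that its expansion can be computed in polynomial time.

Let first $\algA$ be nilpotent. All $L_i$ are vector spaces over $\F_p$. We show, for $i = h,\ldots,0$, that the functions $\ind{g(\bar x)/\theta_i = a}$, with $g \in \Gamma$ and $a \in A/\theta_i$, have bounded degree. For $i = h$ they are atoms. Assume the statement for $i$. At a gate $f(g_1,\ldots,g_k)$, each coordinate of $\hat f_i(g_1/\theta_i,\ldots,g_k/\theta_i)$ then has bounded degree, as $k$ is bounded by the signature. By \eqref{eq:wreath}, each coordinate of $g(\bar x)^{(i)}$ is a linear combination of such functions, of coordinates of the inputs $x_j^{(i)}$, and of constants. The coefficients can be computed gate by gate. So these coordinates have a bounded degree that does not depend on the depth of $g$. Using $\ind{z = c} = 1 - (z-c)^{p-1}$ for each of them, we get the statement for $i-1$. The case $i = 0$ yields the claim.

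Now let $\algA$ be a group. Write its regular representation $\rho$ over $\F_p$ in a basis adapted to a composition series, say of length $h$. Then $\rho(a) = D(a) + R(a)$, where $D$ is a block diagonal representation and $R(a)$ is strictly block upper triangular. A normal $p$-subgroup acts trivially on every simple module in characteristic $p$, so $D(a)$ depends only on $a/\sigma$. When we expand $\prod_i (D(y_i) + R(y_i))$, all products with $h$ or more factors $R$ vanish. Hence
$$\rho(y_1 \cdots y_\ell) = \sum_{k < h}\ \sum_{i_1 < \cdots < i_k} D(y_1 \cdots y_{i_1 - 1})\, R(y_{i_1})\, D(y_{i_1+1} \cdots y_{i_2-1}) \cdots R(y_{i_k})\, D(y_{i_k+1} \cdots y_\ell).$$
There are polynomially many summands. The entries of each factor $D(\cdot)$ have degree at most 1, and those of each $R(y_i)$ have degree at most 2. As $\rho$ is faithful, $\ind{\Phi}$ is a fixed polynomial in the entries of $\rho(y_1 \cdots y_\ell)$. This proves the claim.

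Fixing $\bar l$ turns the atoms of the first kind into constants, which gives (1). For (2), choose a solution $(\bar l,\bar u)$ for which $J = \{i \colon l_i \neq l_i^0\}$ is minimal. For $I \subseteq J$, let $\bar l_I$ agree with $\bar l$ on $I$, and with $\bar l^0$ elsewhere. By minimality,
$$\sum_{I \subseteq J} (-1)^{|J \setminus I|}\, \ind{\Phi(\bar l_I,\bar u)} = 1.$$
If $|J| > \kappa$, then every product of at most $\kappa$ atoms is independent of $l_i$ for some $i \in J$, so its alternating sum is $0$. Therefore $|J| \leq \kappa$.
\end{proof}

\section{Proof of the main results} \label{sect:proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:groups}]
We treat both theorems together. For Theorem \ref{thm:groups}, let $\algA = \algG$, and let $\sigma$ be the congruence given by $M$. In both cases $\sigma$ is supernilpotent and $\algA/\sigma$ is almost multiaffine.

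Take $\beta_1,\ldots,\beta_k$ as in (F4). An identity holds in $\algA$ if and only if it holds in every $\algA/\beta_i$. Likewise, a non-constant absorbing circuit over $\algA$ is non-constant and absorbing over some $\algA/\beta_i$. So, in all statements, we can assume that the block size of $\sigma$ is a power of a prime $p$. For the satisfiability problems this is part of the hypothesis.

By (F3), $\algA/\sigma$ is the direct product of an algebra of $p$-power size and an algebra $\algU$ whose size is coprime to $p$. We replace $\sigma$ by the kernel of $\algA \to \algU$. Its block size is still a power of $p$. The algebra $\algU$ is almost multiaffine, and it is multiaffine if the original quotient was.

Let $\Phi$ be an equation or the negation of one. Fix any $\bar l^0 \in L^n$. By Proposition \ref{prop:reduction}, $\Phi$ has a solution if and only if one of $O(n^\kappa)$ sums of width $\kappa$ over $\algU$ is non-zero, and these sums can be computed in polynomial time. By Proposition \ref{prop:sums}, the solvability of $\Phi$ is thus in RP, and in P if $\algU$ is multiaffine. This proves all the algorithmic statements.

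Finally, let $\algU$ be multiaffine, and let $C$ be a non-constant circuit that is absorbing at $\bar a = (\bar l^0,\bar u^0)$. Note that $C$ depends on all of its $n$ inputs, so its size $|C|$ is at least $n$. Apply Proposition \ref{prop:reduction} to the statement $C(\bar x) \neq C(\bar a)$. We get an $\bar l$ that agrees with $\bar l^0$ in at least $n - \kappa$ positions, such that $\ind{C(\bar l,\bar u) \neq C(\bar a)}$ is a non-zero sum with $s \leq |C|^{O(1)}$ terms. This sum vanishes as soon as $u_i = u_i^0$ in one of those positions. With $\eta = \min_{u \in U} \nu(u) > 0$, Proposition \ref{prop:sums}(2) gives, for $n > \kappa$,
$$(s|U|^\kappa)^{-r} \leq (1-\eta)^{n - \kappa}.$$
Hence $|C| \geq 2^{\Omega(n)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The algorithms are given by Theorems \ref{thm:main} and \ref{thm:groups}, together with Observation \ref{obs:groups}. Conversely, $\PolEQV$ is coNP-complete for non-solvable groups \cite{HLMS07}. For Fitting length bigger than 2, \cite{Kom21} (for nilpotent algebras) and \cite{IKKW20} (for solvable groups) give deterministic reductions in subexponential time from 3-SAT or graph coloring to non-equivalence. As noted in \cite{IKK25}, such reductions exclude randomized polynomial time under rETH.
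\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\algB_p$ be the group $\Z_p \times \Z_2^3$, with elements $a = (l,z,x,y)$, expanded by the operations
$$f(a_1,a_2,a_3,a_4) = (0,\ x_1x_2y_3y_4,\ 0,\ 0) \quad \text{and} \quad g(a) = ((-1)^z,\ 0,\ 0,\ 0).$$
It is a wreath product of the affine algebras $\Z_p$, $\Z_2$ and $\Z_2^2$. So it is nilpotent, and the kernel $\sigma$ of the projection to $\Z_2^3$ is central. In $\algB_p/\sigma$, the kernels of $x$ and of $y$ are congruences whose join is the full congruence. If we fix the $y$-coordinates of all arguments, every polynomial of $\algB_p/\sigma$ becomes a map of degree at most 2 over $\F_2$. Its third differences vanish, so the kernel of $y$ is 2-supernilpotent. The same argument applies to $x$.

Assume that Conjecture \ref{conj:CDH} fails for $p$ and $N = d = 2$, and let $\varepsilon > 0$. Then, for some $b$, a sum of at most $2^{\varepsilon b}$ terms $c_i(-1)^{P_i}$ with quadratic $P_i$ is non-zero at exactly one point of $\F_2^b$. After translating, scaling, and projecting the coefficients linearly onto $\F_p$, it is the indicator function of $0$, with $c_i \in \F_p$. By multiplying copies of this fixed sum, we can write the indicator function of $0 \in \F_2^k$ with at most $2^{\varepsilon(k+b)}$ such terms, for every $k$.

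Take a 3-CNF with $n$ variables and clauses in total. Express each clause $\ell_1 \lor \ell_2 \lor \ell_3$ over $\F_2$ by the equations $v = (1+\ell_1)(1+\ell_2)$ and $v(1+\ell_3) = 0$, where $v$ is a new variable. Introduce two copies $\bar x,\bar y$ of all variables, add the equations $\bar x = \bar y$, and write the first factor of each product in $\bar x$ and the second in $\bar y$. This gives $k = O(n)$ equations $E_j(\bar x,\bar y) = 0$, each of degree at most 1 in $\bar x$ and at most 1 in $\bar y$.

Substitute the $E_j$ into the indicator function of $0 \in \F_2^k$. We obtain a sum $\sum_i c_i (-1)^{Q_i(\bar x,\bar y)}$ that vanishes identically if and only if the formula is unsatisfiable. Each $Q_i$ has degree at most 2 in $\bar x$ and at most 2 in $\bar y$. So it is computed in the $z$-coordinate by a sum of $f$-gates, where the constant $(0,0,1,1)$ fills unused arguments. Using $g$ and $+$, we get a circuit of size $2^{\varepsilon k} n^{O(1)}$ that is equivalent to $0$ if and only if the formula is unsatisfiable.

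If $\CEQV(\algB_p)$ is in coRP, we can thus solve 3-SAT in randomized time $2^{O(\varepsilon n)} n^{O(1)}$, where the constant in the exponent does not depend on $\varepsilon$. Since $\varepsilon$ was arbitrary, rETH fails.
\end{proof}

\section{Discussion} \label{sect:open}
We close with two directions that remain open.

The first concerns the rest of Fitting length 2. Theorem \ref{thm:zerotest} shows that an algorithm can exist where the matching lower bound is unknown. For example, consider Boolean circuits with a layer of $\mathrm{AND}_2$ gates, a layer of $\mathrm{MOD}_2$ gates and a $\mathrm{MOD}_p$ output gate, for an odd prime $p$. Their output is a polynomial of degree less than $p$ in a linear combination of quadratic phases on $\Z_2^n$. So their satisfiability problem is in RP, although we know no superpolynomial lower bound for conjunctions in this model. By Proposition \ref{prop:sharp}, an algorithm for all of Fitting length 2 cannot avoid lower bounds in the same way. That proposition uses exponents of degree 4, and says nothing about degree 3. Is $\CEQV(\algA)$ in coRP whenever $\algA$ is nilpotent and 3-supernilpotent modulo a supernilpotent congruence?

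For groups, the remaining difficulty lies entirely in passing to subgroups. Let $M$ and $\algG/M$ be nilpotent. Then $\algG/M$ embeds into a direct product $Q$ of unitriangular groups, and by the Kaloujnine--Krasner theorem $\algG$ embeds into the ordinary wreath product $M \wr Q$. By Theorem \ref{thm:groups}, $\PolEQV(M \wr Q)$ is in P. So every finite group of Fitting length 2 is a subgroup of a group with tractable equivalence problem.

The second direction is derandomization. The choices in Lemma \ref{lemma:exponent} can be enumerated in polynomial time, so randomness is only needed for the isolation in Lemma \ref{lemma:isolate}. A deterministic zero test for sums of quadratic phases would place all problems in Theorems \ref{thm:main} and \ref{thm:groups} in P. We do not know one, even for $N = 2$ and $p = 3$.

\end{document}
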